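\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\pexp}{\operatorname{pexp}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Solution of the Elliptic Blowup Equations for Exceptional Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the elliptic blowup equations of Gu, Haghighat, Klemm, Sun and Wang have a solution to all orders in the string number. The result covers every six-dimensional theory on a single curve whose gauge algebra is simple and not symplectic and whose matter consists of full hypermultiplets, in particular the minimal $F_4$, $E_6$, $E_7$ and $E_8$ theories. We show that the solution is modular with the expected index, and we find its poles and residues in the gauge parameters. The proof treats the blowup as a twist which moves the equivariant parameters, like the twists in the elliptic $SL(2,\Z)$-representation of Arthamonov and Shakirov.
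\end{abstract}
\maketitle

\section{Introduction}

Blowup equations are bilinear functional equations for instanton partition functions. Nakajima and Yoshioka proved them for the group $SU(N)$ and used them to establish Nekrasov's conjecture \cite{NY1,NY2}. Huang, Sun and Wang proposed a version for refined topological strings on local Calabi--Yau threefolds \cite{HSW}. The equations have since become a standard way to compute partition functions for which no ADHM construction is available \cite{KKKKL}.

Their shape can already be seen in the identity
\begin{equation}
\frac1{(1-p)(1-s)}=\frac1{(1-p)(1-s/p)}+\frac1{(1-p/s)(1-s)}.
\label{eq:Cone}
\end{equation}
The two terms on the right are obtained from the left hand side by two generators of $SL(2,\Z)$ acting on the pair $(p,s)$. A blowup equation is an exponentiated form of (\ref{eq:Cone}). It writes a partition function as a lattice sum of products of two copies of itself, taken at the transformed parameters.

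This structure has an elliptic generalization. A six-dimensional superconformal theory on a curve of self-intersection $-n$ is expected to produce a sequence $E_0=1,E_1,E_2,\dots$ of meromorphic Jacobi forms, the elliptic genera of its strings. For some theories these are given by two-dimensional gauge theory \cite{HKLV,KKP}. For gauge algebras $F_4,E_6,E_7,E_8$ no such formula is known. Gu, Haghighat, Klemm, Sun and Wang conjectured a system of \emph{elliptic blowup equations} for the $E_d$ and tested it at low string numbers \cite{GHSW,GKSW,GHKSW}. The system is heavily overdetermined. For $E_8$ there are twelve equations at each order, and three of them already determine $E_d$. It is not even clear that those three are satisfied by the function they determine, because they contain it at three different values of the parameters. To our knowledge, existence of a solution has remained open for all exceptional gauge algebras. The published proofs of blowup equations that we know start from moduli of framed sheaves or from conformal blocks. This is also true of the recent work \cite{Zhao} on stable pairs.

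In this paper we prove that a solution exists. We treat all $n\geq1$, all simple gauge algebras other than $\mathfrak{sp}(r)$, $r\geq 1$, and all anomaly-free matter made of full hypermultiplets. One sequence $E_d$ satisfies the so-called unity and vanishing equations simultaneously. The theorem concerns the equations themselves. We do not prove that $E_d$ equals an invariant defined independently, by curve counting or by quantum field theory.

The method shares two devices with the work of Arthamonov and Shakirov on elliptic DAHA \cite{AS}. First, their Dehn twists do not preserve the parameters: each is a matrix composed with a substitution such as $(p,s)\mapsto(ps,s)$. We regard the blowup as a twist of this kind, sending solutions of a system of residue conditions at $(p,s)$ to solutions at $(p,ps)$. The poles move together with the parameters, so finitely many twists clear them away from any given point. This removes the local obstructions to constructing $E_d$. Second, they define the plethystic exponent on fractions without choosing a series expansion, which turns identities between products into identities like (\ref{eq:Cone}). We use this to show that the twist preserves the residue conditions. The conditions themselves are of the type found by Zamolodchikov \cite{Zam}, and for $SU(N)$ instanton sums in \cite{Pog,SB}. Compositions of several blowups were used for a different purpose in \cite{Shch}.

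The text is arranged in the following way. Section \ref{sec:Prelim} fixes the notation for theta functions and plethystic exponents, and Section \ref{sec:Equations} states the equations. In Section \ref{sec:Residues} we introduce the residue conditions and prove that blowup sums inherit them. Section \ref{sec:Construction} builds the solution and ends with our main result, Theorem \ref{th:Main}. Modular properties are derived in Section \ref{sec:Modular}, and Section \ref{sec:Conclusion} lists the questions that remain. Two computations with quadratic forms are placed in Appendix \ref{sec:Appendix}.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{Root data}
Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, roots $\Delta$, Weyl group $W$, coroot lattice $\Gamma$ and coweight lattice $P$. Normalize the invariant form on $\h$ so that the shortest coroots have square $2$. We write $|a|^2=(a,a)$ and $t_\alpha=|\alpha^\vee|^2/2$. The lattice $\Gamma$ is even, $(P,\Gamma)\subset\Z$, and $\sum_{\alpha\in\Delta}\alpha(a)^2=2h^\vee|a|^2$.

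Throughout the text $\g$ is not of type $C_r$, $r\geq1$. In particular $A_1$ and $B_2$ are excluded. We use this assumption through two consequences:
\begin{equation}
\dim\h\geq2,\qquad \alpha(\Gamma)=\Z\quad\textrm{for all }\alpha\in\Delta.
\label{eq:Standing}
\end{equation}

\subsection{Theta functions}
For $\tau$ in the upper half-plane $\mathbb H$ put $[x]:=\theta_1(x|\tau)/\eta(\tau)$. This is an odd entire function with simple zeros on $\Z+\tau\Z$, and
\[
[x+1]=-[x],\qquad [x+\tau]=-\mathrm e^{-\pi\ii\tau-2\pi\ii x}[x].
\]

\begin{definition}
Let $Q$ be a polynomial of degree at most two on $\h$, whose quadratic part $Q_2$ comes from a symmetric bilinear form integral on $\Gamma$. A meromorphic function $f$ has \emph{type} $Q$ if for all $\gamma\in\Gamma$
\begin{align*}
f(a+\gamma)&=(-1)^{Q_2(\gamma)}f(a),\\
f(a+\tau\gamma)&=(-1)^{Q_2(\gamma)}\exp\Big(-\frac{\pi\ii}{\tau}\big(Q(a+\tau\gamma)-Q(a)\big)\Big)f(a).
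\end{align*}
\end{definition}

The constant term of $Q$ plays no role. Types add under multiplication, and $f(a+c)$ has type $Q(a+c)$. If a linear form $\ell$ is integral on $\Gamma$, then $[\ell(a)+c]$ has type $(\ell(a)+c)^2$. We use the same terminology for other lattices, for instance $\Z\subset\C$. The entire functions of $X\in\C$ of type $nX^2$ form an $n$-dimensional space $\Theta_n$.

\begin{lemma}
For $c>0$, functions of type $-c|a|^2$ are the meromorphic sections of a line bundle $\mathcal L$ on the abelian variety $\h/(\Gamma+\tau\Gamma)$ with $H^0(\mathcal L)=H^1(\mathcal L)=0$. An entire function of type $0$ is constant.
\label{lemm:Vanishing}
\end{lemma}
\begin{proof}
The bundle $\mathcal L^{-1}$ is ample by the Appell--Humbert theorem. The inverse of an ample bundle on an abelian variety has cohomology only in the top degree \cite[\S16]{Mumford}, and this degree is at least two by (\ref{eq:Standing}). The last claim is Liouville's theorem.
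\end{proof}

\subsection{Plethystic exponent}
By a \emph{character} we mean a finite sum $\chi=\sum_l n_l\,e^{x_l}$. Here $n_l\in\Z$, the $x_l$ are linear forms in the variables at hand, and the $e^x$ are formal symbols with $e^xe^y=e^{x+y}$. Characters form an integral domain.

\begin{definition}
For a character $\chi=\sum_l n_le^{x_l}$ put
\[
\pexp(\chi):=\prod_{x_l\neq0}[x_l]^{n_l},\qquad \operatorname{rk}\chi:=\sum_ln_l,\qquad Q(\chi):=\sum_ln_lx_l^2 .
\]
\end{definition}

The trivial monomial is always left out of $\pexp$. We have $\pexp(\chi+\chi')=\pexp(\chi)\pexp(\chi')$. If the $x_l$ depend on $a\in\h$ through weights, then $\pexp(\chi)$ has type $Q(\chi)$. As in \cite{AS}, we compute with fractions of characters and never expand their denominators. We will apply $\pexp$ only to those combinations of fractions which are characters.

For $N\in\Z$ define
\begin{equation}
T_N:=\sum_{\substack{i,j\geq1\\ i+j\leq N}}e^{i\ep_1+j\ep_2}+\sum_{\substack{i,j\leq0\\ i+j>N}}e^{i\ep_1+j\ep_2}.
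\label{eq:TN}
\end{equation}
At most one of the two sums is nonempty, and $T_0=T_1=0$.

\begin{lemma}
For all $N\in\Z$
\[
\frac{e^{N\ep_1}}{(1-e^{-\ep_1})(1-e^{\ep_1-\ep_2})}+\frac{e^{N\ep_2}}{(1-e^{\ep_2-\ep_1})(1-e^{-\ep_2})}-\frac1{(1-e^{-\ep_1})(1-e^{-\ep_2})}=-T_N .
\]
\label{lemm:Cone}
\end{lemma}
\begin{proof}
Let $z_1=e^{-\ep_1}$ and $z_2=e^{-\ep_2}$. The left hand side equals $(f(z_1)-f(z_2))/(z_1-z_2)$ for the Laurent polynomial $f(z)=(z^{1-N}-1)/(1-z)$. Take this divided difference one monomial at a time.
\end{proof}

\section{The Equations}
\label{sec:Equations}

\subsection{Gauge algebra and matter}
Let $R_1,\dots,R_F$ be nontrivial irreducible representations of $\g$, where $F=0$ is allowed. Sums over $\mu\in R_f$ run over weights with multiplicity. Define numbers $I_f>0$ by $\sum_{\mu\in R_f}\mu(a)^2=I_f|a|^2$, and the space of masses by
\[
\mm:=\Big\{m\in\C^F\;\Big|\;\sum_fm_f\sum_{\mu\in R_f}\mu(a)^3=0\ \textrm{ for all }a\in\h\Big\}.
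\]
Unless $\g$ is of type $A$, we have $\mm=\C^F$.

\begin{definition}
A \emph{theory} consists of $\g$, representations $R_1,\dots,R_F$ and an integer $n\geq1$ such that
\begin{equation}
2h^\vee-\sum_fI_f=6(n-2),\qquad
\sum_{\alpha\in\Delta}\alpha(a)^4-\sum_f\sum_{\mu\in R_f}\mu(a)^4=3n\,(a,a)^2,
\label{eq:Anomaly}
\end{equation}
and such that $\mm$ contains a vector all of whose entries are $\pm\frac12$.
\end{definition}

\begin{example}\rm
Equations (\ref{eq:Anomaly}) are the anomaly cancellation conditions on a $(-n)$-curve. Their standard solutions are listed below, see \cite{HR}. A row gives a theory whenever all multiplicities are nonnegative integers.
\[
\begin{array}{l|l}
\g&\textrm{matter}\\\hline
\mathfrak{su}(N),\ N\geq3&(Nn+16-8n)\times\C^N,\quad(2-n)\times\Lambda^2\C^N\\
\mathfrak{su}(3)&(18-6n)\times\mathbf 3\\
\mathfrak{so}(N),\ N\geq7&(N-4-n)\times\C^N,\quad \frac{16(4-n)}{\dim S}\times S\\
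G_2&(10-3n)\times\mathbf 7\\
F_4&(5-n)\times\mathbf{26}\\
E_6&(6-n)\times\mathbf{27}\\
E_7&\frac{8-n}2\times\mathbf{56}\\
E_8&\textrm{none, }n=12
\end{array}
\]
Here $S$ is an irreducible spinor representation, and for $N=8$ the two chiralities occur equally often. The theories with $F=0$ are called minimal.
\end{example}

\subsection{Action on the parameters}
Fix a theory. We collect its parameters into $\uu=(\ep_1,\ep_2,m)\in\C^2\times\mm$ and write $\ep_+=(\ep_1+\ep_2)/2$.

\begin{definition}
A \emph{flux} is a pair $(\sigma,\lambda)$, with $\sigma\in P/\Gamma$ and $\lambda\in\mm$, such that $\mu(k)+\lambda_f+\frac12\in\Z$ for all $k\in\sigma$, all $f$ and all $\mu\in R_f$. It is a \emph{unity flux} if $\sigma=\Gamma$ and all $\lambda_f=\pm\frac12$. To a flux we attach the numbers
\[
\delta:=\min_{k\in\sigma}\tfrac12|k|^2,\qquad c_\lambda:=\tfrac12\sum_fI_f\big(\lambda_f^2-\tfrac14\big)
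\]
and the two substitutions
\[
\uu':=(\ep_1,\ \ep_2-\ep_1,\ m+\ep_1\lambda),\qquad \uu'':=(\ep_1-\ep_2,\ \ep_2,\ m+\ep_2\lambda).
\]
\end{definition}

Every theory has a unity flux. All products in this paper are built from the $W$-invariant fraction
\[
\PP(a,\uu):=\frac{\sum_{\alpha\in\Delta}e^{\alpha(a)}-\sum_f\sum_{\mu\in R_f}e^{\mu(a)+m_f-\ep_+}}{(1-e^{-\ep_1})(1-e^{-\ep_2})}.
\]
By Lemma \ref{lemm:Cone}, for $k\in\sigma$ the following combination is a character:
\begin{equation}
\begin{aligned}
\chi_k:={}&\PP(a+\ep_1k,\uu')+\PP(a+\ep_2k,\uu'')-\PP(a,\uu)\\
={}&-\sum_{\alpha\in\Delta}e^{\alpha(a)}\,T_{\alpha(k)}+\sum_f\sum_{\mu\in R_f}e^{\mu(a)+m_f-\ep_+}\,T_{\mu(k)+\lambda_f+1/2}.
\end{aligned}
\label{eq:Chi}
\end{equation}
The \emph{one-loop factor} is $A_k(a):=\pexp(\chi_k)$. For a unity flux $A_0=1$.

\subsection{Blowup sums}
Put
\begin{align*}
X_0&:=\frac1n\Big(\sum_fI_f\lambda_fm_f+\Big(\frac{n-2+h^\vee}4+\frac12\sum_fI_f\lambda_f^2\Big)(\ep_1+\ep_2)\Big),\\
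X&:=(k,a)+|k|^2\ep_++d'\ep_1+d''\ep_2-X_0 .
\end{align*}

\begin{definition}
Let $(Y'_d)_{d\geq0}$ and $(Y''_d)_{d\geq0}$ be sequences of meromorphic functions on $\h$, and let $\varphi$ be a meromorphic function on $\C$. Their \emph{blowup sum} is the sequence
\begin{equation}
B_D(a):=\sum_{\substack{k\in\sigma,\ d',d''\geq0\\ |k|^2/2+d'+d''=D}}\varphi(X)\,A_k(a)\,Y'_{d'}(a+\ep_1k)\,Y''_{d''}(a+\ep_2k),\qquad D\in\delta+\Z_{\geq0}.
\label{eq:Blowup}
\end{equation}
\end{definition}

Each of these sums is finite. Members of a sequence below its first index are understood to be zero.

\begin{lemma}
Suppose that $Y'_d,Y''_d$ are $W$-invariant of type $-nd|a|^2$, and that $\varphi$ has type $nX^2$. Then $B_D$ is $W$-invariant, and each of its terms has type $-(nD-c_\lambda)|a|^2$.
\label{lemm:Type}
\end{lemma}
\begin{proof}
The group $W$ preserves $\sigma$ and permutes the terms. The type is computed in Appendix \ref{sec:Appendix}.
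\end{proof}

Now let $E_0=1,E_1,\dots$ be unknown meromorphic functions of $(a,\uu,\tau)$. Form (\ref{eq:Blowup}) with $Y'_d=E_d(\,\cdot\,,\uu')$, $Y''_d=E_d(\,\cdot\,,\uu'')$ and $\varphi=\vartheta\in\Theta_n$. The \emph{elliptic blowup equations} ask that, for every $\vartheta$,
\begin{align}
B_d&=\vartheta(-X_0)\,E_d(a,\uu)&&\textrm{for every unity flux},\label{eq:Unity}\\
B_D&=0&&\textrm{for every flux with }n\delta>c_\lambda.\label{eq:Vanish}
\end{align}
These are the unity and vanishing equations of \cite{GHSW,GKSW,G HKSW}. There $\vartheta$ runs over a basis of theta functions with characteristics and modulus $n\tau$. We have absorbed the signs into $A_k$ so as to make it Weyl covariant. For a minimal theory, (\ref{eq:Vanish}) applies to every nonzero coset. In the presence of matter, \cite{GHKSW} lists vanishing fluxes case by case, and we use the inequality in (\ref{eq:Vanish}) in place of those lists.

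\section{Residue Conditions}
\label{sec:Residues}

\subsection{Walls}
We call $(\uu,\tau)$ \emph{generic} if $1,\tau,\ep_1,\ep_2$ are linearly independent over $\mathbb Q$ and no $m_f$ lies in their rational span. No $m_f$ vanishes identically on $\mm$, so this excludes only countably many hypersurfaces. Genericity is preserved by $\uu\mapsto\uu'$, by $\uu\mapsto\uu''$ and by the inverse substitutions. From now on $\tau$ is fixed and the parameters are generic, until stated otherwise.

A \emph{wall} is a hyperplane $\alpha(a)=c$ with $\alpha\in\Delta$ and $c\in\Z\ep_1+\Z\ep_2+\Z+\tau\Z$. The walls for $\uu$, $\uu'$ and $\uu''$ are the same. By (\ref{eq:Standing}), every wall is a translate by $\Gamma+\tau\Gamma$ of some
\[
H^\alpha_{ij}:=\{a\mid\alpha(a)=i\ep_1+j\ep_2\},\qquad i,j\in\Z.
\]
A meromorphic function is \emph{regular along} a hyperplane if that hyperplane is not among its poles.

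Fix a root $\alpha$, with reflection $s_\alpha$, and write $t=t_\alpha$. Near $H^\alpha_{ij}$ we use the coordinates
\[
a_{ij}(x):=b+\tfrac12(i\ep_1+j\ep_2+x)\,\alpha^\vee,\qquad \alpha(b)=0.
\]
Put $\PP_{ij}(x):=\PP(a_{ij}(x),\uu)$ and $\PP_{ij}:=\PP_{ij}(0)$. Since $s_\alpha a_{ij}(x)=a_{-i,-j}(-x)$,
\begin{equation}
\PP_{-i,-j}(x)=\PP_{ij}(-x).
\label{eq:Reflection}
\end{equation}
Let $S_l(\ep):=(e^{l\ep/2}-e^{-l\ep/2})/(e^{\ep/2}-e^{-\ep/2})$. Grouping each root or weight with its reflection, we find for all $i,j\in\Z$
\begin{equation}
\begin{aligned}
\PP_{i,-j}-\PP_{ij}={}&-\sum_{\substack{\beta\in\Delta\\ l=\beta(\alpha^\vee)>0}}e^{\beta(b)+\ep_+}S_{li}(\ep_1)S_{lj}(\ep_2)\\
&+\sum_f\sum_{\substack{\mu\in R_f\\ l=\mu(\alpha^\vee)>0}}e^{\mu(b)+m_f}S_{li}(\ep_1)S_{lj}(\ep_2).
\end{aligned}
\label{eq:Rho}
\end{equation}
This is a character. For $i,j\geq1$ it contains the trivial monomial with coefficient $-1$, coming from $\beta=\alpha$. Define
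\[
\rho_{ij}(b):=\pexp(\PP_{i,-j}-\PP_{ij}).
\]
By genericity, $\rho_{ij}$ is a nonzero meromorphic function of $b$.

\begin{definition}
A sequence $(Y_d)$ of $s_\alpha$-invariant meromorphic functions satisfies \emph{condition $(\mathrm R_\alpha)$ at $\uu$} if each $Y_d$ is regular along $H^\alpha_{ij}$ for $ij\leq0$, and for $i,j\geq1$
\begin{equation}
Y_d(a_{ij}(x))+\frac{\rho_{ij}(b)}{[x]}\,Y_{d-tij}(a_{i,-j}(0))\quad\textrm{is regular along }x=0.
\label{eq:Residue}
\end{equation}
\end{definition}

It will be useful to have a form of this condition which treats all signs of $i$ and $j$ alike. Put
\[
\nu_{ij}(x):=\begin{cases}-\sgn(i)\,[x],&ij>0,\\1,&ij\leq0,\end{cases}
\qquad
y_{ij;d}(x):=\nu_{ij}(x)\,Y_d(a_{ij}(x)).
\]
Invariance under $s_\alpha$ gives
\begin{equation}
y_{-i,-j;d}(x)=y_{ij;d}(-x).
\label{eq:yReflection}
\end{equation}
We have $\rho_{i,-j}=\rho_{ij}^{-1}$ and $\rho_{-i,-j}=\rho_{ij}$, and $\rho_{ij}=1$ when $ij=0$. Hence $(\mathrm R_\alpha)$ holds if and only if all $y_{ij;d}$ are regular along $x=0$ and
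\begin{equation}
y_{ij;d}(0)=\rho_{ij}\,y_{i,-j;d-tij}(0)\qquad\textrm{for all }i,j\in\Z\textrm{ and all }d.
\label{eq:Symmetric}
\end{equation}

\begin{lemma}
For $i,j\geq1$, the function $\rho_{ij}(b)$ has type $-ntij\,|b|^2$ with respect to the lattice $\Gamma\cap\ker\alpha$.
\label{lemm:RhoType}
\end{lemma}
\begin{proof}
This is the $b$-dependent part of formula (\ref{eq:RhoMoment}) in Appendix \ref{sec:Appendix}.
\end{proof}

\subsection{Invariance under the blowup}
Individual terms of a blowup sum can have double poles along the walls. We show that the terms combine in groups of four, in such a way that the residue conditions survive.

\begin{proposition}
Fix a flux and a root $\alpha$. Suppose that $Y'$ and $Y''$ satisfy $(\mathrm R_\alpha)$ at $\uu'$ and $\uu''$ respectively. Suppose also that all functions $\varphi(X)$ in (\ref{eq:Blowup}) are regular along all walls. Then the blowup sum $B$ satisfies $(\mathrm R_\alpha)$ at $\uu$.
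\label{prop:Invariance}
\end{proposition}
\begin{proof}
The $s_\alpha$-invariance of $B$ is clear. We verify the regularity and (\ref{eq:Symmetric}) in four steps.

\emph{Step 1: coordinates.} Write $k=\kappa+\frac N2\alpha^\vee$ with $\alpha(\kappa)=0$. For fixed $\kappa$, the integer $N=\alpha(k)$ runs over a coset of $2\Z$. Take $a=a_{ij}(x)$ and put $s:=i+j+N$. Then
\[
a+\ep_1k=a'_{sj}(x),\qquad a+\ep_2k=a''_{is}(x).
\]
Here and below, a prime or a double prime means that the object is formed from $\uu'$ and $b+\ep_1\kappa$, or from $\uu''$ and $b+\ep_2\kappa$, respectively. By (\ref{eq:Chi}),
\begin{equation}
\chi_k=\PP'_{sj}(x)+\PP''_{is}(x)-\PP_{ij}(x).
\label{eq:ChiLocal}
\end{equation}
The range of $s$ is a coset of $2\Z$. It is stable under $s\mapsto-s$ and is the same for $(i,j)$ and $(i,-j)$.

\emph{Step 2: singular factors.} The only monomials of $\chi_k$ which become trivial at $x=0$ are $e^{\pm x}$. By (\ref{eq:TN}) and (\ref{eq:Chi}) they occur, with coefficient $-1$, exactly in the following cases:
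\begin{align*}
e^{x}:&\quad(i,j\leq-1,\ s\geq0)\quad\textrm{or}\quad(i,j\geq0,\ s\leq-1),\\
e^{-x}:&\quad(i,j\geq1,\ s\leq0)\quad\textrm{or}\quad(i,j\leq0,\ s\geq1).
\end{align*}
Let $A_{ijs}(x)$ be the plethystic exponent of $\chi_k$ with these monomials removed. It is regular and nonzero along $x=0$, and
\begin{equation}
A_{ijs}(0)=\pexp(\PP'_{sj}+\PP''_{is}-\PP_{ij}).
\label{eq:AZero}
\end{equation}
We claim that
\begin{equation}
\frac{\nu_{ij}}{\nu_{sj}\,\nu_{is}}\,A_k=c_s\,A_{ijs},\qquad\textrm{where }c_0:=1\textrm{ and }c_s:=-\frac{\sgn(s)}{[x]}\textrm{ for }s\neq0.
\label{eq:cs}
\end{equation}
The claim is invariant under changing the signs of $i,j,s,x$ simultaneously, so assume $s\geq0$. For $s>0$ the coefficient of $A_{ijs}$ on the left is
\begin{itemize}
\item $-[x]/[x]^2$ if $i,j\geq1$;
\item $1/(-[x])$ if exactly one of $i,j$ is positive;
\item $1/[-x]$ if $i,j\leq0$ and $ij=0$;
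\item $[x]/([x][-x])$ if $i,j\leq-1$.
\end{itemize}
For $s=0$ it is $-[x]/[-x]$ if $i,j\geq1$, it is $[x]/[x]$ if $i,j\leq-1$, and it is $1$ otherwise. This proves (\ref{eq:cs}).

\emph{Step 3: relabelling.} Introduce new indices by
\[
d'=e'+\tfrac t2sj,\qquad d''=e''+\tfrac t2is,\qquad D=e+\tfrac t2ij.
\]
We have $\frac12|k|^2=\frac12|\kappa|^2+\frac t4N^2$ and $(k,a)=(\kappa,b)+\frac t2N\alpha(a)$. Substituting $N=s-i-j$ gives
\[
e=\tfrac12|\kappa|^2+e'+e''+\tfrac t4(i^2+j^2+s^2),\qquad X=X^*+\tfrac t2(s-i-j)\,x,
\]
where
\[
X^*=(\kappa,b)+|\kappa|^2\ep_++\big(e'+\tfrac t4(s^2+j^2-i^2)\big)\ep_1+\big(e''+\tfrac t4(s^2+i^2-j^2)\big)\ep_2-X_0 .
\]
Neither $e$ nor $X^*$ depends on the signs of $i,j,s$. By (\ref{eq:cs}),
\[
\nu_{ij}(x)\,B_{e+tij/2}(a_{ij}(x))=\sum_{\kappa,s,e',e''}c_s\,G_{ijs}(x),
\]
where each
\[
G_{ijs}(x):=A_{ijs}(x)\,\varphi\big(X^*+\tfrac t2(s-i-j)x\big)\,y'_{sj;e'+tsj/2}(x)\,y''_{is;e''+tis/2}(x)
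\]
is regular along $x=0$. The sum for $(i,-j)$ with the same $e$ runs over the same labels. Fix $\kappa,e',e''$ and let a dot denote $\partial/\partial x$ at $x=0$. It suffices to prove that
\begin{equation}
G_{ij0}(0)=\rho_{ij}\,G_{i,-j,0}(0),
\label{eq:Goal0}
\end{equation}
and that for $s>0$
\begin{equation}
G_{ijs}(0)=G_{ij,-s}(0),\qquad \dot G_{ijs}-\dot G_{ij,-s}=\rho_{ij}\big(\dot G_{i,-j,s}-\dot G_{i,-j,-s}\big).
\label{eq:Goal}
\end{equation}
Indeed, the first equality in (\ref{eq:Goal}) cancels the poles of $c_{\pm s}$. The other two equalities then give (\ref{eq:Symmetric}) for $B$. Equation (\ref{eq:Goal0}) follows from (\ref{eq:AZero}), because $\PP'_{0j}=\PP'_{0,-j}$ and $y'_{0j;e'}(0)=y'_{0,-j;e'}(0)$.

\emph{Step 4: the four terms.} Fix $s>0$ and abbreviate
\[
f_\pm(x):=y'_{\pm s,j;\,e'\pm tsj/2}(x),\qquad g_\pm(x):=y''_{i,\pm s;\,e''\pm tis/2}(x).
\]
By (\ref{eq:yReflection}), the factor $y'$ in $G_{i,-j,\pm s}$ equals $f_\mp(-x)$. Put
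\[
U_+:=1,\qquad U_-:=\pexp(\PP'_{-s,j}-\PP'_{sj}),\qquad V_\pm:=\pexp(\PP'_{sj}+\PP''_{i,\pm s}-\PP_{ij}).
\]
Equations (\ref{eq:Reflection}) and (\ref{eq:AZero}) give
\[
A_{ij,\pm s}(0)=U_\pm V_\pm,\qquad \rho_{ij}\,A_{i,-j,\pm s}(0)=U_\mp V_\pm .
\]
Condition (\ref{eq:Symmetric}) for $Y'$ and $Y''$ says that
\[
U_+f_+(0)=U_-f_-(0)=:f,\qquad V_+g_+(0)=V_-g_-(0)=:g .
\]
Hence $G_{ij,\pm s}(0)=\varphi(X^*)fg$, which is the first equality in (\ref{eq:Goal}). By the Leibniz rule, each side of the second equality is
\[
\varphi(X^*)\Big(g\,(U_+\dot f_+-U_-\dot f_-)+f\,(V_+\dot g_+-V_-\dot g_-)+fg\,L\Big)+ts\,fg\,\frac{d\varphi}{dX}(X^*).
\]
On the left, $L$ is the logarithmic derivative of $A_{ijs}/A_{ij,-s}$ at $x=0$. On the right, it is that of $A_{i,-j,s}/A_{i,-j,-s}$. So it remains to show that
\begin{equation}
\frac{A_{ijs}(x)\,A_{i,-j,-s}(x)}{A_{ij,-s}(x)\,A_{i,-j,s}(x)}
\label{eq:CrossRatio}
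\end{equation}
is an even function of $x$. In the corresponding alternating sum of the characters (\ref{eq:ChiLocal}), the fractions $\PP''$ and $\PP$ cancel. What is left is
\[
\PP'_{sj}(x)+\PP'_{-s,-j}(x)-\PP'_{-s,j}(x)-\PP'_{s,-j}(x).
\]
By (\ref{eq:Reflection}), this character is invariant under $x\mapsto-x$. It stays invariant after the monomials $e^{\pm x}$ are removed. Its plethystic exponent is then (\ref{eq:CrossRatio}), which is therefore even.
\end{proof}

\section{Construction of the Solution}
\label{sec:Construction}

\subsection{Prescribed polar parts}
Let $\Omega\subset\h$ be a set which contains $0$ and is stable under translation by $(\Z\ep_1+\Z\ep_2+\Z+\tau\Z)\Gamma$. By (\ref{eq:Standing}), such a set meets every wall.

\begin{definition}
A \emph{solution of length $d$ near $\Omega$} at $\uu$ is a sequence $Y_0,\dots,Y_{d-1}$ of $W$-invariant meromorphic functions on $\h$ such that:
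\begin{enumerate}
\item $Y_c$ has type $-nc|a|^2$;
\item every polar hypersurface of $Y_c$ is a wall or is disjoint from $\Omega$;
\item conditions $(\mathrm R_\alpha)$ at $\uu$ hold in orders less than $d$, for all $\alpha\in\Delta$.
\end{enumerate}
When $\Omega=\h$ we simply speak of a \emph{solution}.
\end{definition}

For a wall $H$, let $\pol_Hf$ be the class of $f$ modulo functions regular along $H$. A solution $Y$ of length $d$ prescribes the polar part $\mathbf r_H(Y)$ that its next member should have. For $H=H^\alpha_{ij}$ with $i,j\geq1$ we put
\begin{equation}
\mathbf r_H(Y):=\pol_H\Big(-\frac{\rho_{ij}(b)}{[x]}\,Y_{d-t_\alpha ij}(a_{i,-j}(0))\Big).
\label{eq:Prescribed}
\end{equation}
We carry this class to the translates of $H$ by the transformation law of type $-nd|a|^2$. The result does not depend on the choice of translation. Indeed, by Lemma \ref{lemm:RhoType} the coefficient of $1/[x]$ has type $-nd|b|^2$ with respect to $\Gamma\cap\ker\alpha$. For all remaining walls we put $\mathbf r_H(Y):=0$. Only finitely many walls, up to translation by $\Gamma+\tau\Gamma$, have $\mathbf r_H(Y)\neq0$.

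\begin{lemma}
Fix a unity flux and $d\geq1$. Let $Y'$ and $Y''$ be solutions of length $d$ near $\Omega$, at $\uu'$ and $\uu''$. Let $\varphi$ have type $nX^2$, and assume that none of the functions $\varphi(X)$ has a pole on $\Omega$. Then $B=(B_0,\dots,B_{d-1})$ is a solution of length $d$ near $\Omega$ at $\uu$.

Moreover, let $\Sigma$ be the sum (\ref{eq:Blowup}) for $D=d$ with the two terms containing $Y'_d$ and $Y''_d$ left out. Then $\Sigma$ satisfies properties (1) and (2) with $c=d$, and for every wall $H$
\begin{equation}
\pol_H\Sigma=\mathbf r_H(B)-\varphi(d\ep_1-X_0)\,\mathbf r_H(Y')-\varphi(d\ep_2-X_0)\,\mathbf r_H(Y'').
\label{eq:Sigma}
\end{equation}
\label{lemm:Twist}
\end{lemma}
\begin{proof}
Property (1) and $W$-invariance follow from Lemma \ref{lemm:Type}. The poles of $A_k$ lie on walls. Translations by $\ep_1k$ and $\ep_2k$ preserve both $\Omega$ and the set of walls. This gives (2).

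Now fix a root $\alpha$. Any finite sequence satisfying $(\mathrm R_\alpha)$ can be continued indefinitely, if nothing but $(\mathrm R_\alpha)$ is required. Writing $a=b+\frac12\alpha(a)\alpha^\vee$, define the further members recursively by
\[
Y_c(a):=\sum_{i,j\geq1}\rho_{ij}(b)\,Y_{c-tij}(a_{i,-j}(0))\left(\frac1{[\alpha(a)+i\ep_1+j\ep_2]}-\frac1{[\alpha(a)-i\ep_1-j\ep_2]}\right).
\]
Continue $Y'$ and $Y''$ in this way, each with its own parameters. Since $\Omega$ meets every wall, the functions $\varphi(X)$ are regular along walls, and Proposition \ref{prop:Invariance} applies. In orders less than $d$ it gives (3). In order $d$ we have $A_0=1$, so
\[
B_d=\Sigma+\varphi(d\ep_1-X_0)\,Y'_d+\varphi(d\ep_2-X_0)\,Y''_d .
\]
Taking polar parts gives (\ref{eq:Sigma}) for all $H=H^\alpha_{ij}$. Both sides of (\ref{eq:Sigma}) transform in the same way under $\Gamma+\tau\Gamma$, so it holds for every wall.
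\end{proof}

\subsection{Action of the twist}
With $Y''$ held fixed, Lemma \ref{lemm:Twist} defines a linear map from solutions at $\uu'$ to solutions at $\uu$. On the parameters it acts by $(\ep_1,\ep_2)\mapsto(\ep_1,\ep_2+\ep_1)$. This is the twist that we iterate.

\begin{proposition}
Let $d\geq1$, and suppose that a solution $E(\uu)$ of length $d$ is given for every generic $\uu$. Then for every generic $\uu$ and every $a_0\in\h$ there is a meromorphic function $\Phi$ of type $-nd|a|^2$ with the following property. Every polar hypersurface of $\Phi$ through $a_0$ is a wall, and $\pol_H\Phi=\mathbf r_H(E(\uu))$ for every wall $H$ through $a_0$.
\label{prop:Local}
\end{proposition}
\begin{proof}
Choose a unity flux. Let $\Omega$ be the countable set $\{0,a_0\}+(\Z\ep_1+\Z\ep_2+\Z+\tau\Z)\Gamma$, and put
\[
\uu_l:=(\ep_1,\ \ep_2+l\ep_1,\ m-l\ep_1\lambda),\qquad l\geq0.
\]
These parameters are generic, and $\uu_{l+1}'=\uu_l$. We construct solutions $Y^{(l)}$ of length $d$ near $\Omega$ at $\uu_l$, starting from $Y^{(0)}=E(\uu)$.

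Given $Y^{(l)}$, form $X$ and $X_0$ from $\uu_{l+1}$. Let $x_1:=d(\ep_2+(l+1)\ep_1)-X_0$ and consider
\[
\varphi_l(X):=\frac{[X-x_1][X-x_2]\cdots[X-x_{n+1}]}{[X-x_1-\dots-x_{n+1}]}.
\]
This function has type $nX^2$. Only countably many values of $X$ occur at points of $\Omega$. So we can choose $x_2,\dots,x_{n+1}$ in such a way that none of these values is a pole and
\[
z_l:=\varphi_l(d\ep_1-X_0)\neq0.
\]
Here we use that $d\ep_1-X_0-x_1=-d(\ep_2+l\ep_1)$ does not lie in $\Z+\tau\Z$.

Apply Lemma \ref{lemm:Twist} at $\uu_{l+1}$ to $Y'=Y^{(l)}$, $Y''=E(\uu''_{l+1})$ and $\varphi_l$. Call the resulting solution $Y^{(l+1)}$ and the resulting partial sum $\Sigma_l$. Since $\varphi_l(x_1)=0$, the last term of (\ref{eq:Sigma}) disappears:
\[
\pol_H\Sigma_l=\mathbf r_H(Y^{(l+1)})-z_l\,\mathbf r_H(Y^{(l)}).
\]
These equations telescope. For every $L\geq1$ the function
\[
\Phi:=-\sum_{l=0}^{L-1}\frac{\Sigma_l}{z_0z_1\cdots z_l}
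\]
satisfies
\[
\pol_H\Phi=\mathbf r_H(E(\uu))-\frac{\mathbf r_H(Y^{(L)})}{z_0z_1\cdots z_{L-1}}.
\]
If $a_0\in H$ and $\mathbf r_H(Y^{(L)})\neq0$, then
\[
\alpha(a_0)\equiv i\ep_1+j(\ep_2+L\ep_1)\pmod{\Z+\tau\Z}
\]
for some root $\alpha$ and some $i,j\geq1$ with $ij\leq d$. There are finitely many such triples $(\alpha,i,j)$. By genericity, each of them allows at most one value of $L$. For any other $L$, the function $\Phi$ has the required polar parts at $a_0$. Its polar hypersurfaces which are not walls miss $\Omega$, and hence miss $a_0$.
\end{proof}

\subsection{Gluing and the main theorem}

\begin{lemma}
Let $(Y_d)$ be a sequence of meromorphic functions which have poles only on walls and satisfy $(\mathrm R_\alpha)$ for all $\alpha$. Suppose that $Y_d$ has type $-c_d|a|^2$. Then the first nonzero member $Y_d$, if there is one, is entire and has $c_d\leq0$.
\label{lemm:Liouville}
\end{lemma}
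\begin{proof}
By $(\mathrm R_\alpha)$, this member is regular along every $H^\alpha_{ij}$. By its type, it is regular along every wall. So it is entire, and Lemma \ref{lemm:Vanishing} applies.
\end{proof}

\begin{proposition}
For every generic $\uu$ there is a unique infinite solution $E_0,E_1,\dots$ with $E_0=1$.
\label{prop:Existence}
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{lemm:Liouville}, applied to the difference of two solutions. For existence we use induction on the length $d$, treating all generic $\uu$ at once.

Let $\mathcal L$ be the line bundle of type $-nd|a|^2$. Proposition \ref{prop:Local} gives, for each point of $\h/(\Gamma+\tau\Gamma)$, a meromorphic section of $\mathcal L$. On a small neighbourhood of that point, this section has poles only on walls, with polar parts $\mathbf r_H(E(\uu))$. On overlaps of these neighbourhoods, the differences of the sections have no polar hypersurfaces and so are holomorphic. They form a cocycle with values in $\mathcal L$. It is a coboundary, because $H^1(\mathcal L)=0$. Hence there is a global meromorphic section $E_d$ with poles only on walls and with the prescribed polar parts.

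This section is unique, because $H^0(\mathcal L)=0$. The prescription (\ref{eq:Prescribed}) is $W$-covariant, so $E_d$ is $W$-invariant. Thus $E_0,\dots,E_d$ is a solution of length $d+1$.
\end{proof}

We now let the parameters vary. Put
\[
\Pi_d(a):=\prod_{\alpha\in\Delta}\ \prod_{\substack{i,j\geq1\\ t_\alpha ij\leq d}}[\alpha(a)-i\ep_1-j\ep_2].
\]

\begin{lemma}
Outside a countable union of hypersurfaces in the space of $(\uu,\tau)$, the function $E_d$ agrees with a meromorphic function on $\h\times\C^2\times\mm\times\mathbb H$.
\label{lemm:Meromorphic}
\end{lemma}
\begin{proof}
The function $\Pi_dE_d$ is entire in $a$. Its type is a multiple of $|a|^2$ and does not depend on the parameters. Expand it in the usual basis of theta series of this type, which depend holomorphically on $\tau$. We show by induction on $d$ that the coefficients are meromorphic in $(\uu,\tau)$.

Condition (\ref{eq:Residue}) expresses the values of $\Pi_dE_d$ on the walls $H^\alpha_{ij}$ with $i,j\geq1$ and $t_\alpha ij\leq d$ through the preceding members. An entire function of the same type which vanishes on all these walls is divisible by $\Pi_d$, and so is zero by Lemma \ref{lemm:Vanishing}. Fix a sufficiently general value of $(\uu,\tau)$. We can then choose finitely many points $a_{ij}(0)$ on these walls, at which the prescribed values are finite, such that evaluation at these points is an invertible map on the space of theta series.

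Keep the coordinates $b$ of these points fixed and let $(\uu,\tau)$ vary. We obtain a square linear system for the coefficients. Its matrix is holomorphic, its determinant is not identically zero, and its right hand side is meromorphic by induction. Cramer's rule finishes the proof.
\end{proof}

\begin{theorem}
For every theory there are meromorphic functions $E_0=1,E_1,E_2,\dots$ of $(a,\uu,\tau)$ with the following properties.
\begin{enumerate}
\item They satisfy all unity equations (\ref{eq:Unity}) and all vanishing equations (\ref{eq:Vanish}).
\item More generally, for every flux with $n\delta=c_\lambda$, the sum $B_\delta$ does not depend on $a$, and $B_{\delta+d}=B_\delta E_d$ for all $d\geq0$.
\item $E_d$ is $W$-invariant, is symmetric in $\ep_1,\ep_2$, and has type $-nd|a|^2$. For general values of the parameters, $\Pi_dE_d$ is entire in $a$, and the residues of $E_d$ are given by (\ref{eq:Residue}).
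\item If $n\geq4$, or if $n=3$ and $F>0$, then the equations (\ref{eq:Unity}) for a single unity flux have no other meromorphic solution with $E_0=1$.
\end{enumerate}
\label{th:Main}
\end{theorem}
\begin{proof}
Take the functions of Proposition \ref{prop:Existence}, extended by Lemma \ref{lemm:Meromorphic}. It is enough to check the identities for generic parameters. The fraction $\PP$ is symmetric in $\ep_1,\ep_2$, and $a_{i,-j}(0)$ is the reflection of $a_{-i,j}(0)$. So the conditions defining a solution are symmetric in $\ep_1,\ep_2$, and by uniqueness so is $E_d$. The rest of (3) holds by construction.

Fix a flux and $\vartheta\in\Theta_n$. The sums $B_D$ have poles only on walls. They satisfy all conditions $(\mathrm R_\alpha)$ by Proposition \ref{prop:Invariance}. By Lemma \ref{lemm:Type}, $B_D$ has type $-(nD-c_\lambda)|a|^2$. If $n\delta>c_\lambda$, then Lemma \ref{lemm:Liouville} shows that all $B_D$ vanish.

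If $n\delta=c_\lambda$, then $B_\delta$ is entire of type $0$, and hence constant. The sequence $B_{\delta+d}-B_\delta E_d$ is then a solution whose member of order $0$ vanishes. It is zero by Lemma \ref{lemm:Liouville}, which proves (2). For a unity flux $\delta=c_\lambda=0$ and $B_0=\vartheta(-X_0)$, which completes (1).

Part (4) is the recursion of \cite{GKSW,GHKSW}. Let $Z$ be the difference of two solutions of (\ref{eq:Unity}) in the first order $d$ where they differ. Then
\[
\vartheta(-X_0)\,Z(a,\uu)=\vartheta(d\ep_1-X_0)\,Z(a,\uu')+\vartheta(d\ep_2-X_0)\,Z(a,\uu'')\qquad\textrm{for all }\vartheta\in\Theta_n.
\]
By the Riemann--Roch theorem, evaluations at three distinct points of $\C/(\Z+\tau\Z)$ are linearly independent on $\Theta_n$ if $n\geq4$. For $n=3$ they are independent unless the three points sum to zero. Here the sum is $d(\ep_1+\ep_2)-3X_0$, which is a nonconstant function of $m$ when $F>0$. So $Z=0$ in both cases, a contradiction.
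\end{proof}

\section{Relation to the modular bootstrap}
\label{sec:Modular}

Another approach to the strings of six-dimensional theories starts from an ansatz for the weight, index and denominator of $E_d$, see \cite{DZL,KLP}. Part (3) of Theorem \ref{th:Main} gives the $a$-dependent part of the denominator. We now derive the weight and the index. Put
\[
Q_d:=-nd|a|^2+d\sum_fI_fm_f^2+\big(nd^2+(2-n)d\big)\ep_1\ep_2-\frac d2\,(2-n+h^\vee)(\ep_1+\ep_2)^2 .
\]
Let $M\in SL(2,\Z)$ have bottom row $(c_1,c_2)$, and put $J:=c_1\tau+c_2$. Recall that
\[
[x/J]_{M\tau}=v(M)\,\mathrm e^{\pi\ii c_1x^2/J}\,[x]_\tau,
\]
where $v$ is a character of $SL(2,\Z)$ of order $12$.

\begin{corollary}
The function $E_d$ is modular of weight zero and index $\frac12Q_d$:
\[
E_d\big(a/J,\ \uu/J,\ M\tau\big)=v(M)^{-6(n-2)d}\,\mathrm e^{\pi\ii c_1Q_d/J}\,E_d(a,\uu,\tau).
\]
\end{corollary}
\begin{proof}
Let $\widetilde E_d$ be the left hand side divided by the factor in front of $E_d$. Modular transformations preserve genericity, the walls and the type $-nd|a|^2$. Let $\chi$ be the character (\ref{eq:Rho}) with $i,j\geq1$. Its trivial monomial accounts for the factor $1/[x]$. So the polar part of $\rho_{ij}/[x]$ is multiplied under $M$ by
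\[
v(M)^{\operatorname{rk}\chi}\,\mathrm e^{\pi\ii c_1Q(\chi)/J}.
\]
By (\ref{eq:RhoRank}) and (\ref{eq:RhoIndex}), this is the ratio of the factors attached to $E_d$ at $a_{ij}(0)$ and to $E_{d-tij}$ at $a_{i,-j}(0)$. Hence $\widetilde E$ is a solution with $\widetilde E_0=1$, and $\widetilde E=E$ by Proposition \ref{prop:Existence}.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We have constructed the functions $E_d$ from their residues and proved that they satisfy the elliptic blowup equations in all orders. The blowup was used twice. As a twist acting on the parameters, it removed the local obstructions. As an operation preserving the residue conditions, it then gave the equations. Three questions are left open.

\medskip
\noindent\textbf{Relation to curve counting.} The conjecture of \cite{GHSW,GKSW,GHKSW} also identifies $E_d$ with the refined topological string amplitudes of an elliptic Calabi--Yau threefold. We have not proved this part. By Proposition \ref{prop:Existence}, it would suffice to show that those amplitudes are $W$-invariant, have the right type, have poles only on walls, and satisfy $(\mathrm R_\alpha)$.

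\medskip
\noindent\textbf{Poles in the equivariant parameters.} The ansatz of \cite{DZL,KLP} predicts that the $a$-independent poles of $E_d$ come from the product $\prod_{l=1}^d[l\ep_1][l\ep_2]$. Our construction is carried out at generic parameters and does not locate these poles.

\medskip
\noindent\textbf{The remaining theories.} Theories with an unpaired half-hypermultiplet, such as $E_7$ with odd $n$, have no unity flux, so the twist of Proposition \ref{prop:Local} is not available. For symplectic algebras the second condition in (\ref{eq:Standing}) fails, and for $\mathfrak{su}(2)$ the group $H^1(\mathcal L)$ is also nonzero. These cases, and theories on several curves, require further arguments.

\appendix

\section{Calculations for Lemmas \ref{lemm:Type} and \ref{lemm:RhoType}}
\label{sec:Appendix}

Write $\sum^\pm$ for the sum over roots minus the sum over the weights of all $R_f$. Polarizing (\ref{eq:Anomaly}) gives
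\begin{equation}
\begin{aligned}
{\sum}^\pm\mu(a)^2\mu(k)^2&=n\big(|a|^2|k|^2+2(a,k)^2\big),\\
{\sum}^\pm\mu(a)\mu(k)^3&=3n\,(a,k)\,|k|^2 .
\end{aligned}
\label{eq:Polarized}
\end{equation}
Sums of odd degree over the roots vanish, and so do sums of degree one over $R_f$. Sums of degree three over the weights vanish when weighted by $m_f$ or by $\lambda_f$, because $m,\lambda\in\mm$.

\emph{The one-loop factor.} The character $T_N$ has $N(N-1)/2$ monomials, and the sum of their exponents is $(\ep_1+\ep_2)(N^3-N)/6$. Put $y=\mu(a)+m_f$ and $r=\mu(k)+\lambda_f$. Up to terms independent of $a$, formula (\ref{eq:Chi}) gives
\begin{align*}
Q(\chi_k)={}&-\sum_{\alpha\in\Delta}\Big(\tfrac12\alpha(a)^2\big(\alpha(k)^2-\alpha(k)\big)+\tfrac13(\ep_1+\ep_2)\,\alpha(a)\big(\alpha(k)^3-\alpha(k)\big)\Big)\\
&+\sum_f\sum_{\mu\in R_f}\Big(\tfrac12y^2\big(r^2-\tfrac14\big)+\tfrac13(\ep_1+\ep_2)\,y\,r\big(r^2-\tfrac14\big)\Big).
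\end{align*}
By (\ref{eq:Polarized}), the terms of degree four in the roots and weights contribute
\[
-\tfrac n2|k|^2|a|^2-n(a,k)^2-n(\ep_1+\ep_2)|k|^2(a,k).
\]
The terms of degree two contribute
\[
c_\lambda|a|^2+(a,k)\Big(2\sum_fI_f\lambda_fm_f+(\ep_1+\ep_2)\Big(\tfrac23h^\vee+\sum_fI_f\big(\lambda_f^2-\tfrac1{12}\big)\Big)\Big).
\]
By the first equation in (\ref{eq:Anomaly}), this equals $c_\lambda|a|^2+2nX_0(a,k)$. The other three factors of a term in (\ref{eq:Blowup}) have total type
\[
nX^2-nd'|a+\ep_1k|^2-nd''|a+\ep_2k|^2 .
\]
Up to a constant, this is
\[
n(a,k)^2+n(\ep_1+\ep_2)|k|^2(a,k)-2nX_0(a,k)-n(d'+d'')|a|^2 .
\]
The three contributions add up to $-(nD-c_\lambda)|a|^2$, which proves Lemma \ref{lemm:Type}.

\emph{The residue factor.} Let $\chi$ be the character (\ref{eq:Rho}) with $i,j\geq1$. For $l\geq1$, the character $S_l(\ep)$ has $l$ exponents, with mean $0$ and mean square $(l^2-1)\ep^2/12$. A sum over $l>0$ in (\ref{eq:Rho}) is half of the sum over all roots or weights. With $l=\mu(\alpha^\vee)$, equations (\ref{eq:Anomaly}) and (\ref{eq:Polarized}) give
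\[
{\sum}^\pm l^2=12(n-2)t,\qquad{\sum}^\pm l^4=12nt^2,\qquad{\sum}^\pm l^2\mu(b)^2=2nt|b|^2 .
\]
Therefore
\begin{equation}
\operatorname{rk}\chi=-6(n-2)\,tij
\label{eq:RhoRank}
\end{equation}
and
\begin{equation}
Q(\chi)=-tij\Big(n|b|^2+2h^\vee\ep_+^2-\sum_fI_fm_f^2+\frac{nt}2\big(i^2\ep_1^2+j^2\ep_2^2\big)-\frac{n-2}2\big(\ep_1^2+\ep_2^2\big)\Big).
\label{eq:RhoMoment}
\end{equation}
This proves Lemma \ref{lemm:RhoType}. Finally, substituting $|a_{i,\pm j}(0)|^2=|b|^2+\frac t2(i\ep_1\pm j\ep_2)^2$ into the definition of $Q_d$, we get
\begin{equation}
Q(\chi)=Q_d\big(a_{ij}(0)\big)-Q_{d-tij}\big(a_{i,-j}(0)\big).
\label{eq:RhoIndex}
\end{equation}

\begin{thebibliography}{GHKSW}

\bibitem[AS]{AS} S.~Arthamonov and Sh.~Shakirov, \emph{An elliptic generalization of $A_1$ spherical DAHA at $K=2$}, arXiv preprint, June 2023.

\bibitem[DZL]{DZL} M.~Del Zotto and G.~Lockhart, \emph{Universal features of BPS strings in six-dimensional SCFTs}, JHEP 08 (2018) 173.

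\bibitem[GHKSW]{GHKSW} J.~Gu, B.~Haghighat, A.~Klemm, K.~Sun and X.~Wang, \emph{Elliptic blowup equations for 6d SCFTs. Part IV. Matters}, JHEP 11 (2021) 090.

\bibitem[GHSW]{GHSW} J.~Gu, B.~Haghighat, K.~Sun and X.~Wang, \emph{Blowup equations for 6d SCFTs. Part I}, JHEP 03 (2019) 002.

\bibitem[GKSW]{GKSW} J.~Gu, A.~Klemm, K.~Sun and X.~Wang, \emph{Elliptic blowup equations for 6d SCFTs. Part II. Exceptional cases}, JHEP 12 (2019) 039.

\bibitem[HKLV]{HKLV} B.~Haghighat, A.~Klemm, G.~Lockhart and C.~Vafa, \emph{Strings of minimal 6d SCFTs}, Fortsch. Phys. 63 (2015), 294--322.

\bibitem[HR]{HR} J.~J.~Heckman and T.~Rudelius, \emph{Top down approach to 6D SCFTs}, J. Phys. A 52 (2019), 093001.

\bibitem[HSW]{HSW} M.-x.~Huang, K.~Sun and X.~Wang, \emph{Blowup equations for refined topological strings}, JHEP 10 (2018) 196.

\bibitem[KKKKL]{KKKKL} J.~Kim, S.-S.~Kim, K.-H.~Lee, K.~Lee and J.~Song, \emph{Instantons from blow-up}, JHEP 11 (2019) 092.

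\bibitem[KKP]{KKP} H.-C.~Kim, S.~Kim and J.~Park, \emph{6d strings from new chiral gauge theories}, arXiv:1608.03919.

\bibitem[KLP]{KLP} J.~Kim, K.~Lee and J.~Park, \emph{On elliptic genera of 6d string theories}, JHEP 10 (2018) 100.

\bibitem[Mum]{Mumford} D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem[NY1]{NY1} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. 162 (2005), 313--355.

\bibitem[NY2]{NY2} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. II. $K$-theoretic partition function}, Transform. Groups 10 (2005), 489--519.

\bibitem[Pog]{Pog} R.~Poghossian, \emph{Recursion relations in CFT and $\mathcal N=2$ SYM theory}, JHEP 12 (2009) 038.

\bibitem[SB]{SB} E.~Sysoeva and A.~Bykov, \emph{Recurrence relation for instanton partition function in $SU(N)$ gauge theory}, JHEP 03 (2023) 220.

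\bibitem[Shch]{Shch} A.~Shchechkin, \emph{Blowup relations on $\C^2/\Z_2$ from Nakajima--Yoshioka blowup relations}, arXiv:2006.08582.

\bibitem[Zam]{Zam} Al.~B.~Zamolodchikov, \emph{Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude}, Comm. Math. Phys. 96 (1984), 419--422.

\bibitem[Zh]{Zhao} L.~Zhao, \emph{Topological string blowup equations via stable pairs}, arXiv:2608.25397.

\end{thebibliography}

\end{document}
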